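\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\hor}[1]{\overline{#1}^{\,hor}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Horofunction compactifications for arbitrary Finsler metrics]{Horofunction Compactifications of Symmetric Spaces for Arbitrary Finsler Metrics}
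\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the horofunction compactification of a symmetric space of non-compact type for every invariant Finsler metric. It is homeomorphic to the dual unit ball, compatibly with the faces, exactly when all skeleta of that ball are closed. In rank at least three it can be infinite-dimensional. The same statements for normed spaces settle a question of Kapovich and Leeb for general norms. We also find all metrics that give generalized Satake compactifications, and we realize the Karpelevi\v c compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symmetric space $X=G/K$ of non-compact type has several classical compactifications, among them the visual, Satake, Martin and Karpelevi\v c compactifications, see \cite{BJ,GJT}. Invariant Finsler metrics provide a common source for such constructions. If $d$ is the distance of such a metric and $p_0$ is the base point, the horofunction compactification $\hor X$ is the closure in $C(X)$ of the functions
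\[
\psi_z=d(\cdot,z)-d(p_0,z),\qquad z\in X .
\]
Haettel, Schilling, Walsh and Wienhard \cite{HSWW} proved that each generalized Satake compactification arises in this way from a polyhedral metric. In this article we describe $\hor X$ with no assumption on the metric.

An invariant Finsler metric is given by a norm on $\fp=T_{p_0}X$, or by its restriction to a Cartan subspace $\fa\subset\fp$. Let $\cD\subset\fp$ and $D\subset\fa$ be the dual unit balls. A convex body is called \emph{stable} if, for every $j$, the union of its faces of dimension at most $j$ is closed. Two points of $\hor X$ lie in the same \emph{part} if their difference is a bounded function.

\begin{thrm}\label{thm:ball}
Let $X$ be a symmetric space of non-compact type with an arbitrary $G$-invariant Finsler metric.
\begin{enumerate}
\item There is an explicit continuous $K$-equivariant map $m_X:\hor X\to\cD$ which sends the union of $X$ and the Busemann points bijectively onto $\cD$.
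\item The following are equivalent:
\begin{enumerate}
\item $D$ is stable;
\item every horofunction of $X$ is a Busemann point;
\item $m_X$ is a homeomorphism;
\item some homeomorphism $\hor X\to\cD$ maps every part onto the relative interior of a face.
\end{enumerate}
\item If $X$ has rank at most two, these conditions always hold. Every $X$ of rank at least three has a symmetric invariant Finsler metric whose horofunction boundary contains a Hilbert cube.
\end{enumerate}
\end{thrm}

The same statements hold for finite-dimensional normed spaces, with dimension in place of rank (Theorem~\ref{thm:normed} and Proposition~\ref{prop:cube}). Kapovich and Leeb \cite[Question~6.18]{KL} asked whether the horofunction compactification of a normed space, with its natural stratification, is homeomorphic to the dual unit ball. For general norms this is recorded as open in \cite{CCL}. The answer is thus positive exactly when the dual ball is stable. From dimension three on it can be negative even if the stratification is ignored.

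Our second result makes the realization theorem of \cite{HSWW} an equivalence, and adds the remaining compactification of the list above. We write $H^+$ for the dominant Weyl conjugate of $H\in\fa$, and $\Delta$ for the set of simple roots.

\begin{thrm}\label{thm:classical}
Let $X$ be a symmetric space of non-compact type.
\begin{enumerate}
\item $\hor X$ is a generalized Satake compactification if and only if $D$ is a polytope and each of its edges is parallel to a vector of the root lattice.
\item If $\nu\in\fa$ lies deep enough in the positive chamber, then
\[
\|H\|=\ip{\nu}{H^+}+\sum_{\{\alpha,\beta\}\subset\Delta,\ \alpha\ne\beta}\sqrt{\alpha(H^+)^2+\beta(H^+)^2}
\]
is a norm on $\fa$, and the horofunction compactification of the associated Finsler metric is the Karpelevi\v c compactification of $X$.
\end{enumerate}
\end{thrm}

\begin{rem}
Walsh \cite{Wal} determined the Busemann points of every finite-dimensional normed space and characterized when there are no other horofunctions. The question of Kapovich and Leeb was answered for polyhedral norms by Ji and Schilling \cite{JS} and by Ciobotaru, Kramer and Schwer \cite{CKS}. Schilling's thesis \cite{Sch} also treats smooth and two-dimensional norms, and realizes the Martin compactification. The maximal Satake compactification was realized in \cite{KL}. Davalo, Riestenberg and Wienhard \cite{DRW} describe the orbits of horofunctions for polyhedral metrics on $X$. The formulation (d) is taken from Lemmens and Power \cite{LP}, Lemmens \cite{Lem}, and Chu, Cueto-Avellaneda and Lemmens \cite{CCL}. These papers establish it for the Thompson and Hilbert metrics on symmetric cones and for the Carath\'eodory metric on Hermitian symmetric spaces. The last two also prove part (2) of the next theorem for those metrics.
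\end{rem}

Both theorems rest on a comparison of $X$ with its flats and with its tangent space.

\begin{thrm}\label{thm:flat}
For every $G$-invariant Finsler metric on $X$ the following hold.
\begin{enumerate}
\item Restriction of functions is a homeomorphism from the closure of the flat $\exp(\fa)p_0$ in $\hor X$ onto $\hor\fa$.
\item The exponential map extends to a $K$-equivariant homeomorphism $\Exp:\hor\fp\to\hor X$. Both $\Exp$ and its inverse preserve parts and Busemann points.
\end{enumerate}
\end{thrm}

In \cite{HSWW}, part (1) is proved under the hypothesis that all horofunctions of $\fa$ are Busemann points, which enters through a convexity lemma for almost geodesics. We keep from \cite{GJT,HSWW} the types of sequences and the invariance of their limits. In place of the convexity lemma we compute, for each horofunction, an analogue of the Legendre transform used by Walsh.

Section~\ref{sec:finsler} fixes notation and expresses Finsler distances through Riemannian Busemann functions. Section~\ref{sec:horo} deals with normed spaces. In Section~\ref{sec:flats} we prove Theorems~\ref{thm:flat} and~\ref{thm:ball}, and in Section~\ref{sec:classical} we prove Theorem~\ref{thm:classical}.

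\section{Finsler metrics on symmetric spaces}\label{sec:finsler}

\subsection{Structure theory}\label{sec:structure}
The facts in this subsection are standard, see \cite{Hel,GJT}. We take $G$ to be the identity component of the isometry group of $X$, with Cartan decomposition $\fg=\fk\oplus\fp$. The Killing form gives an inner product $\ip\cdot\cdot$ on $\fp$, with Euclidean norm $|\cdot|$. We write $kY$ for $\Ad(k)Y$ and regard the restricted roots $\Sigma\supset\Sigma^+\supset\Delta$ as vectors in $\fa$. Let $W$ be the Weyl group, $\fa^+$ the positive chamber, $\fc$ its closure, and $P=MAN$ the corresponding minimal parabolic subgroup. The orbit $KY$ of $Y\in\fp$ meets $\fc$ in a single point $Y^+$, and $\ip yY\le\ip{y^+}{Y^+}$ for all $y,Y\in\fp$ \cite{Kos}.

For $I\subset\Delta$ we use the following notation:
\begin{itemize}
\item $\fa^I$ is the span of $I$, $\fa_I$ its orthogonal complement in $\fa$, and $\Sigma^I=\Sigma\cap\fa^I$;
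\item $W_I$ is generated by the reflections $s_\alpha$, $\alpha\in I$;
\item $L_I$ is the centralizer of $\fa_I$ in $G$, and $K_I=K\cap L_I$;
\item $G^I$ is generated by the root groups of $\Sigma^I$, and $K^I=K\cap G^I$, so that $K_I=K^IM$;
\item $N_I$ is generated by the root groups of $\Sigma^+\setminus\Sigma^I$, so that $P\subset N_IL_I$;
\item $\fp^I=K_I\fa^I$, so that $K_I\fa=\fa_I\oplus\fp^I$.
\end{itemize}
The stabilizer of $H\in\fc$ in $K$ is $K_J$, where $J=\{\alpha\in\Delta:\alpha(H)=0\}$. If $I\perp J$, then $G^I$ and $G^J$ commute and $K_{I\cup J}=K_IK^J$. We have
\begin{equation}\label{eq:star}
W_I\fc=\{\mu\in\fa:\ \beta(\mu)\ge0\text{ for all }\beta\in\Sigma^+\setminus\Sigma^I\}.
\end{equation}
A vector is \emph{$I$-dominant} if all $\alpha\in I$ are non-negative on it. The \emph{components} of $I$ are those of its Dynkin diagram. If $J$ is connected, then $W_J$ acts irreducibly on $\fa^J$, and a non-zero $J$-dominant vector of $\fa^J$ is a combination of the roots in $J$ with all coefficients positive.

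\subsection{Finsler distances and Busemann functions}
Norms are allowed to be asymmetric. Invariant Finsler metrics on $X$ correspond to $W$-invariant norms on $\fa$, which extend to $\fp$ by $\|Y\|=\|Y^+\|$ \cite{Pla}. The dual balls are
\[
D=\{\mu\in\fa:\ip\mu\cdot\le\|\cdot\|\text{ on }\fa\},\qquad
\cD=\{y\in\fp:\ip y\cdot\le\|\cdot\|\text{ on }\fp\}.
\]
Thus $\cD=KD$ and $D=\cD\cap\fa$. In the sign convention of \cite{HSWW}, $D$ is $-B^\circ$.

We will treat $X$ and the normed space $\fp$ simultaneously. Let $Z$ be one of the two, and let $y,Y\in\fp$.
\begin{itemize}
\item If $Z=X$, put $\tau_Y=\exp Y$ and $e(Y)=\tau_Yp_0$. Let $b_y$ be $|y|$ times the Riemannian Busemann function of the ray $e(ty)$, normalized by $b_y(p_0)=0$. The group $G$ acts on the visual boundary, and hence on the cone $\fp$ over it. We denote this action by $g*y$.
\item If $Z=\fp$, let $\tau_Y$ be the translation by $Y$, and put $e(Y)=Y$, $p_0=0$, $d(x,z)=\|z-x\|$ and $b_y=-\ip y\cdot$. The group $K\ltimes\fp$ acts on $Z$, and $g*y$ is the action of the linear part.
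\end{itemize}
In both cases $b_y(x)$ is continuous in $(y,x)$, we have $k*y=ky$ for $k\in K$ and $(g*y)^+=y^+$, and
\begin{equation}\label{eq:cocycle}
b_{g*y}(gx)=b_y(x)+b_{g*y}(gp_0).
\end{equation}
Since $b_y$ is convex, $b_y(e(Y))\ge-\ip yY$. If $[y,Y]=0$, then equality holds and $\tau_Y*y=y$. For $Z=X$, the group $P$ fixes every point of $\fc$ under $*$. Moreover $L_I*\mu=K_I\mu$ for $\mu\in\fa$, by the Iwasawa decomposition of $L_I$ for a positive system of $\Sigma^I$ that makes $\mu$ dominant.

\begin{lem}\label{lem:dist}
For $x,z\in Z$ and $Y_0,Y_1\in\fp$ we have $d(p_0,e(Y_0))=\|Y_0\|$,
\begin{equation}\label{eq:dist}
d(x,z)=\max_{y\in\cD}\big(b_y(x)-b_y(z)\big),
\end{equation}
and $\|Y_1^+-Y_0^+\|\le d(e(Y_0),e(Y_1))$.
\end{lem}

\begin{proof}
The right side of \eqref{eq:dist} is invariant by \eqref{eq:cocycle} and satisfies the triangle inequality. At $(p_0,e(Y))$ it is at most $\|Y\|$, and this value is attained by some $y$ commuting with $Y$. It is therefore a lower bound for the length of every path from $x$ to $z$, and it equals the length of the Riemannian geodesic.

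For the last claim, note that the singular set has codimension at least two. It thus suffices to consider smooth paths $e(k(t)H(t))$ with $H(t)\in\fa^+$. The velocity of such a path, moved to $p_0$ by $(k(t)\tau_{H(t)})^{-1}$, is $H'(t)$ plus a vector orthogonal to $\fa$. The orthogonal projection $\fp\to\fa$ does not increase $\|\cdot\|$, because $D\subset\cD$. Integrating gives the claim.
\end{proof}

\section{Horofunction compactifications of normed spaces}\label{sec:horo}

\subsection{Horofunctions and their conjugates}
The spaces we consider are proper and geodesic. Their horofunction compactifications are compact and metrizable, and we identify $z$ with $\psi_z$. The boundary points are called \emph{horofunctions}. An \emph{almost geodesic} is a sequence with $d(p_0,z_n)\to\infty$ such that
\[
d(p_0,z_n)+d(z_n,z_{n'})-d(p_0,z_{n'})\longrightarrow0\qquad\text{as } n\to\infty,\ n'\ge n .
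\]
Almost geodesics converge, and their limits are the \emph{Busemann points}.

In this section $V$ is a Euclidean space of dimension $r$ with an arbitrary further norm $\|\cdot\|$. Its dual ball is $D\subset V$, and $d(x,z)=\|z-x\|$. A \emph{face} of $D$ is a non-empty convex extreme subset. The relative interiors of the faces partition $D$. Let $D_j$ be the union of the faces of dimension at most $j$, with $D_{-1}=\emptyset$. Stability means that every $D_j$ is closed; the term comes from the theory of stable convex sets \cite{Pap}.

Every $h\in\hor V$ is convex. We put
\[
h^*(y)=\sup_{x\in V}\big(-\ip yx-h(x)\big),\qquad S_h=\{y:h^*(y)<\infty\}\subset D .
\]
For instance $\psi_z^*(y)=\|z\|-\ip yz$ on $D$. By Fenchel duality, $h$ and $h'$ lie in the same part if and only if $S_h=S_{h'}$ and $h^*-h'^*$ is bounded on this set. We use Wijsman's theorem \cite[Theorems 7.17 and 11.34]{RW}: if finite convex functions $h_n$ converge pointwise to a finite function $h$, then
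\begin{itemize}
\item[(W1)] $\liminf h_n^*(y_n)\ge h^*(y)$ whenever $y_n\to y$;
\item[(W2)] for every $y$ there are $y_n\to y$ with $h_n^*(y_n)\to h^*(y)$.
\end{itemize}

For a non-empty convex set $S$, let $V_S$ be the span of $S-S$. If $S$ is compact, with support function $\sigma_S$, put
\[
h_{S,z}(x)=\sigma_S(z-x)-\sigma_S(z).
\]
This function depends only on the projection of $z$ to $V_S$. The $h_{S,z}$ are exactly the finite convex functions vanishing at $0$ whose conjugate is affine on $S$ and infinite elsewhere. Note that $\psi_z=h_{D,z}$.

\begin{thrm}[{\cite[Theorem 1.1]{Wal}}]\label{thm:walsh}
The Busemann points of $V$ are the functions $h_{F,z}$, where $F$ is a proper face of $D$ and $z\in V$.
\end{thrm}

\subsection{A map onto the dual ball}
Let $\gamma$ be the standard Gaussian measure on $V$. For $h\in\hor V$ define
\[
m(h)=-\int_V h(x)\,x\,d\gamma(x)=-\int_V\nabla h\,d\gamma .
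\]
The first expression shows that $m$ is continuous, and the second that it takes values in $D$. It commutes with the orthogonal maps preserving $D$. The map $m$ is modelled on the Steiner point of a convex body, and it plays the role of the toric moment map in \cite{JS}.

\begin{lem}\label{lem:steiner}
For a compact convex set $S$, the map $z\mapsto m(h_{S,z})$ is a bijection from $V_S$ onto $\ri S$.
\end{lem}

\begin{proof}
The function $\Theta(z)=\int\sigma_S(z-x)\,d\gamma(x)$ is smooth and convex, and $\nabla\Theta(z)=m(h_{S,z})\in S$. Let $0\ne u\in V_S$. The continuous function
\[
x\longmapsto\sigma_S(z+u-x)+\sigma_S(z-u-x)-2\sigma_S(z-x)
\]
is non-negative, and positive at $x=z$. So $\Theta$ is strictly convex on $V_S$, and $t\mapsto\ip{\nabla\Theta(z+tu)}u$ is strictly increasing. This proves injectivity. It also gives $\ip{\nabla\Theta(z)}u<\sigma_S(u)$, whence $\nabla\Theta(z)\in\ri S$.

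Let $y\in\ri S$. By Jensen's inequality $\Theta-\ip y\cdot\ge\sigma_S-\ip y\cdot$, so $\Theta-\ip y\cdot$ attains a minimum on $V_S$. There the vector $\nabla\Theta-y\in V_S$ is orthogonal to $V_S$, and hence zero.
\end{proof}

\subsection{Skeleta and parts}

\begin{lem}\label{lem:segments}
Let $h\in\hor V$, $i\ge0$, and $y\in S_h\setminus\overline{D_i}$. There is a convex set $C=-C$ of dimension at least $i+1$ such that $h^*$ is finite and affine on $y+C$.
\end{lem}

\begin{proof}
Let $C$ be the set of all $v$ with $h^*(y+v)+h^*(y-v)\le2h^*(y)$. It is convex and symmetric. For $v\in C$ equality holds by convexity, so $h^*$ is both convex and concave on $y+C$. It remains to show that every subspace $U$ of codimension $i$ contains a non-zero vector of $C$.

Choose $z_n\to h$ and, by (W2), points $y_n\in D$ with $y_n\to y$ and $\psi_{z_n}^*(y_n)\to h^*(y)$. We may assume that all $y_n$ have distance at least $\delta>0$ from $D_i$. The extreme points of $D\cap(y_n+U)$ lie in $D_i$, since $V_F\cap U\ne0$ for each face $F$ of dimension greater than $i$. Write $y_n$ as a convex combination of at most $r+1$ of them, and let $p_n$ be one with coefficient at least $1/(r+1)$. Then $v_n=(p_n-y_n)/(r+1)\in U$ satisfies $y_n\pm v_n\in D$ and $|v_n|\ge\delta/(r+1)$. Since $\psi^*_{z_n}$ is affine on $D$,
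\[
\psi_{z_n}^*(y_n+v_n)+\psi_{z_n}^*(y_n-v_n)=2\psi_{z_n}^*(y_n).
\]
By (W1), every limit point of $(v_n)$ lies in $C$.
\end{proof}

\begin{lem}\label{lem:affine}
Let $h\in\hor V$, $S=S_h$ and $j=\dim S$. If $D_{j-1}$ is closed, then $S$ is compact and $h=h_{S,z}$ for some $z$. If $D_j$ is closed as well, then $S$ is a face of $D$.
\end{lem}

\begin{proof}
A face which meets $\ri S$ contains $S$, so $\ri S$ is disjoint from $D_{j-1}$. By Lemma~\ref{lem:segments}, every point of $S\setminus D_{j-1}$ lies in $\ri S$, and $h^*$ is affine near it in $S$; for $j=0$ this is trivial. Thus $\ri S=S\setminus D_{j-1}$, and $h^*$ is affine on $\ri S$. Being convex and lower semicontinuous, $h^*$ is then finite and affine on $\overline S$. This proves the first claim.

If $D_j$ is closed, Lemma~\ref{lem:segments} gives $S\subset D_j$. So $S$ lies in a face $F$ of dimension $j$. As $\ri F=F\setminus D_{j-1}$, the set $S\cap\ri F=\ri S$ is non-empty, open and closed in $\ri F$. Hence $S=F$.
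\end{proof}

\begin{thrm}\label{thm:normed}
For every norm, $m$ sends the union of $V$ and the Busemann points bijectively onto $D$. The following are equivalent:
\begin{enumerate}
\item[(a)] $D$ is stable;
\item[(b)] every horofunction is a Busemann point;
\item[(c)] $m:\hor V\to D$ is a homeomorphism;
\item[(d)] some homeomorphism $\Phi:\hor V\to D$ maps every part onto the relative interior of a face.
\end{enumerate}
\end{thrm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:walsh} and Lemma~\ref{lem:steiner}. As $\hor V$ is compact, it shows that (b) and (c) are equivalent. Lemma~\ref{lem:affine} shows that (a) implies (b). Under (b) the parts are the sets $\{h_{F,z}:z\in V_F\}$, so (d) holds with $\Phi=m$.

Assume (d). We prove by induction on $j\ge0$ that $D_j$ is closed, so suppose that $D_i$ is closed for $i<j$. The set
\[
\Omega_j=\{h\in\hor V:\dim S_h\le j\}
\]
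is compact: if $h_n\to h$, then by (W2) any $j+2$ affinely independent points of $S_h$ are limits of points of $S_{h_n}$. It therefore suffices to show that $\Phi(\Omega_j)=D_j$.

Let $\Pi$ be a part, with $\Phi(\Pi)=\ri F$. Pick $h\in\Pi$ and put $S=S_h$. The translates $h(\cdot-z)-h(-z)$, for $z\in V_S$, belong to $\Pi$ and depend continuously on $z$. They are pairwise distinct, because their conjugates are $h^*-\ip\cdot z+h(-z)$. By invariance of domain, $\dim F\ge\dim S$.

If $\dim S\le j$, then by Lemma~\ref{lem:affine} all elements of $\Pi$ have the form $h_{S,z}$. By Lemma~\ref{lem:steiner}, $m\circ\Phi^{-1}$ is then a continuous injection of $\ri F$ into $S$, so $\dim F\le\dim S$. Altogether $\dim F\le j$ if and only if $\dim S\le j$, which means that $\Phi(\Omega_j)=D_j$.
\end{proof}

\begin{rem}\label{rem:low}
By \cite[Theorem 1.2]{Wal}, (b) is also equivalent to the set of faces of $D$ being closed, which is the hypothesis used in \cite{HSWW}. The sets $D_{r-1}=\partial D$ and $D_{r-2}$ are always closed, since the relative interior of a face of dimension $r-1$ is open in $\partial D$. So $D$ is always stable if $r\le2$. If $r=3$, it is stable exactly when its set of extreme points is closed.
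\end{rem}

\subsection{An infinite-dimensional boundary}

\begin{prop}\label{prop:cube}
Let $\dim V\ge3$ and let $\Gamma$ be a finite group of orthogonal maps of $V$. There is a $\Gamma$-invariant norm whose horofunction boundary contains a homeomorphic copy of $[0,1]^\NN$.
\end{prop}

\begin{proof}
The functions $g(t)=\sum_{l\ge1}2^{-l}s_lt^l$, with $s_l\in[0,1]$, form a Hilbert cube $\mathcal G\subset C([0,1])$. Each is convex, takes values in $[0,1]$ and vanishes at $0$. Choose $g_n\in\mathcal G$ so that every element of $\mathcal G$ is the limit of a subsequence.

Take orthonormal vectors $u,v,w$ such that $u$ has trivial stabilizer in $\Gamma$. For a small $\delta>0$ put $\theta_n=2^{-n}\delta$, $\varepsilon_n=8^{-n}\delta$, $u_n=\cos(\theta_n)u+\sin(\theta_n)v$, and
\[
C_n=\{(2-\varepsilon_ng_n(t))u_n+\delta tw:\ t\in[0,1]\}.
\]
Let $E$ be the union of the Euclidean unit ball and all $\Gamma$-translates of all the $C_n$. We use the norm $\|x\|=\sup_{y\in E}\ip yx$.

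On $C_l$ with $l\ne n$ we have $\ip y{u_n}\le2\cos(\theta_n/2)$. If $\delta$ is small, then on the unit ball and on the translates of the $C_l$ by non-trivial elements of $\Gamma$ we have $\ip y{u_n}\le2-\kappa$, with $\kappa>0$ independent of $n$ and $l$. Put $z_n=u_n/\varepsilon_n$. Since $\theta_n^2/\varepsilon_n\to\infty$,
\[
\sup_{y\in E\setminus C_n}\ip y{z_n}-2/\varepsilon_n\longrightarrow-\infty .
\]
So for fixed $x$ and large $n$, the supremum defining $\|z_n-x\|$ is attained on $C_n$. Along a subsequence with $g_n\to g$, the functions $\psi_{z_n}$ therefore converge to
\[
h_g(x)=-2\ip ux+\max_{t\in[0,1]}\big(-g(t)-\delta t\ip wx\big).
\]
These are horofunctions, since $z_n\to\infty$. The map $g\mapsto h_g$ is continuous, and it is injective because $h_g^*(2u+\delta tw)=g(t)$.
\end{proof}

\section{From flats to the symmetric space}\label{sec:flats}

We return to the setting of Section~\ref{sec:finsler}, with $Z=X$ or $Z=\fp$. For a function $\xi$ on $Z$ and $y\in\cD$ define
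\[
\xi^*(y)=\sup_{x\in Z}\big(b_y(x)-\xi(x)\big).
\]
The \emph{domain} of $\xi^*$ is the set where it is finite. By \eqref{eq:cocycle},
\begin{equation}\label{eq:transform}
(\xi\circ g^{-1})^*(g*y)=\xi^*(y)+b_{g*y}(gp_0).
\end{equation}

\begin{lem}\label{lem:duality}
Every $\xi\in\hor Z$ satisfies $\xi=\max_{y\in\cD}(b_y-\xi^*(y))$. Hence $\xi^*$ determines $\xi$, and two points lie in the same part if and only if their conjugates have the same domain and a bounded difference on it.
\end{lem}

\begin{proof}
Clearly $\xi\ge b_y-\xi^*(y)$. Fix $x\in Z$ and let $z_n\to\xi$. By \eqref{eq:dist} there are $y_n\in\cD$ and $t_n\in\RR$ with $\psi_{z_n}\ge b_{y_n}-t_n$ on $Z$ and equality at $x$. Passing to a subsequence we get $\xi\ge b_y-t$ with equality at $x$, and then $t=\xi^*(y)$.
\end{proof}

\subsection{Types of sequences}

\begin{defi}
Let $I\subset\Delta$ and $c\in\fa^I$. A sequence $(H_n)$ in $\fc$ has \emph{type $(I,c)$} if $\alpha(H_n)\to\alpha(c)$ for $\alpha\in I$ and $\alpha(H_n)\to\infty$ for $\alpha\in\Delta\setminus I$.
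\end{defi}

We allow $I=\Delta$, so every sequence in $\fc$ has a subsequence with a type. The vector $c$ is $I$-dominant. We write $T_n$ for the projection of $H_n$ to $\fa_I$. Then $H_n-T_n\to c$, and $\beta(T_n)\to\infty$ for $\beta\in\Sigma^+\setminus\Sigma^I$.

A point $\eta\in\hor\fa$ may be the limit of sequences of different types. The next lemma isolates what they have in common. Let $\Sigma_\eta$ be the set of roots which take both positive and negative values on $S_\eta$. Let $\fa^\eta$ be its span, and let $K_\eta$ be the subgroup of $K$ which fixes the orthogonal complement of $\fa^\eta$ in $\fa$ pointwise.

\begin{lem}\label{lem:type}
Let $(H_n)$ have type $(I,c)$ and converge to $\eta\in\hor\fa$. Let $I_\eta$ be the union of the components of $I$ which are not orthogonal to $S_\eta$.
\begin{enumerate}
\item The function $\eta^*+\ip\cdot c$ is $W_I$-invariant, and $S_\eta=W_{I_\eta}(S_\eta\cap\fc)$.
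\item $\Sigma_\eta=\Sigma^{I_\eta}$. In particular $\fa^\eta=\fa^{I_\eta}$ and $K_\eta=K_{I_\eta}$.
\item The projection $c_\eta$ of $c$ to $\fa^\eta$ is the only vector of $\fa^\eta$ for which $\eta^*+\ip\cdot{c_\eta}$ is invariant under all $s_\beta$, $\beta\in\Sigma_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\eta(\cdot+c)$ is the limit of the $W_I$-invariant functions $\|T_n-\cdot\|-\|H_n\|$, and its conjugate is $\eta^*+\ip\cdot c$. So this conjugate and $S_\eta$ are $W_I$-invariant.

Let $\beta\in\Sigma^+\setminus\Sigma^I$. The function $t\mapsto\|H_n-t\beta\|$ is convex and symmetric about $t=\beta(H_n)/|\beta|^2$, which tends to $+\infty$. Hence $\eta(t\beta)\le0$ for $t\ge0$, and $\eta^*(\mu)\ge-t\beta(\mu)$ for all $t\ge0$. Thus $\beta\ge0$ on $S_\eta$, and $S_\eta\subset W_I\fc$ by \eqref{eq:star}. Since $W_{I\setminus I_\eta}$ fixes $S_\eta$ pointwise, (1) follows.

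We have just seen that $\Sigma_\eta\subset\Sigma^I$, and the roots of $\Sigma^{I\setminus I_\eta}$ vanish on $S_\eta$. If $J$ is a component of $I_\eta$, the projection of $S_\eta$ to $\fa^J$ is non-zero and $W_J$-invariant, so it spans $\fa^J$. Each $\beta\in\Sigma^J$ is therefore non-zero at some $\mu\in S_\eta$, and has the opposite sign at $s_\beta\mu\in S_\eta$. This proves (2).

The vector $c_\eta$ has the property in (3), because $c-c_\eta\perp S_\eta$. The difference of two such vectors is orthogonal to $\mu-s_\beta\mu$ for all $\mu\in S_\eta$ and $\beta\in\Sigma_\eta$. It is thus orthogonal to $\fa^\eta$, and so it is zero.
\end{proof}

Every $\eta\in\hor\fa$ is the limit of a sequence which lies in some closed chamber and has a type there. The description in (3) does not mention a chamber or a sequence. So $c_\eta$, like $K_\eta$, is defined for all $\eta$ and depends on $\eta$ alone.

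\subsection{The closure of a flat}

\begin{prop}\label{prop:formula}
Let $\xi$ lie in the closure of $e(\fa)$ in $\hor Z$, and let $\eta=\xi\circ e|_\fa\in\hor\fa$. Then the domain of $\xi^*$ is $K_\eta S_\eta$, and
\begin{equation}\label{eq:formula}
\xi^*(k\mu)=\eta^*(\mu)+\ip\mu{c_\eta}+b_{k\mu}(e(c_\eta))\qquad(k\in K_\eta,\ \mu\in S_\eta).
\end{equation}
\end{prop}

\begin{proof}
Choosing the positive chamber suitably, we may assume that $\xi=\lim e(H_n)$, where $(H_n)$ has type $(I,c)$. Put $\varphi=\eta^*+\ip\cdot c$ and
\[
\xi_0=\xi\circ\tau_c=\lim_{n\to\infty}\big(d(\cdot,e(T_n))-\|H_n\|\big).
\]
The function $\xi_0$ is $K_I$-invariant. Its restriction to the flat is $\eta(\cdot+c)$, with conjugate $\varphi$.

\emph{Step 1: $\xi_0^*(\mu)=\varphi(\mu)$ for $\mu\in D$.} Restricting the supremum to the flat gives $\xi_0^*(\mu)\ge\varphi(\mu)$. Suppose that $\varphi(\mu)<\infty$. By (W2) there are $\mu_n\in D$ with $\mu_n\to\mu$ and $\|H_n\|-\ip{\mu_n}{T_n}\to\varphi(\mu)$. By \eqref{eq:dist},
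\[
d(x,e(T_n))-\|H_n\|\ge b_{\mu_n}(x)+\ip{\mu_n}{T_n}-\|H_n\| .
\]
In the limit $\xi_0\ge b_\mu-\varphi(\mu)$, which is the other inequality.

\emph{Step 2: the domain of $\xi_0^*$ is $K_IS_\eta$.} By Step 1 and $K_I$-invariance, it is enough to show that the domain lies in $K_I\fa$. Let $y$ belong to it.

Suppose that $Z=X$. For $u\in N_I$ we have $\exp(-T_n)u\exp(T_n)\to1$, so $\xi_0$ is $N_I$-invariant. By the Bruhat decomposition, $y=p*\mu$ with $p\in P$ and $\mu\in Wy^+$. As $P\subset N_IL_I$, we get $y=u*(k\mu)$ with $u\in N_I$ and $k\in K_I$. By \eqref{eq:transform} and Step 1, $\varphi(\mu)$ is finite. Hence $k\mu\in K_I\fc$ by Lemma~\ref{lem:type}. The group $N_I$ fixes $\fc$ pointwise and is normalized by $K_I$, so $y=k\mu$.

Suppose that $Z=\fp$, and let $Y\in\fp$ be orthogonal to $K_I\fa$. Then $Y$ lies in the sum of the root spaces for $\Sigma\setminus\Sigma^I$, on which all eigenvalues of $\operatorname{ad}T_n$ tend to $\pm\infty$. So there are $U_n\in\fk$ with $[U_n,T_n]=Y$ and $U_n\to0$. For $x\in\fp$ this gives
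\[
\Ad(\exp U_n)(T_n-x)=T_n+Y-x+o(1),
\]
and thus $\xi_0(x-Y)=\xi_0(x)$. It follows that $\xi_0^*(y)\ge\ip yY-\xi_0(0)$ for all such $Y$. Hence $y$ lies in the subspace $K_I\fa$.

\emph{Step 3.} Under $*$, the element $\tau_c$ preserves each orbit $K_I\mu$ with $\mu\in\fa$. By \eqref{eq:transform}, $\xi^*$ has domain $K_IS_\eta$ and
\[
\xi^*(k\mu)=\varphi(\mu)+b_{k\mu}(e(c))\qquad(k\in K_I,\ \mu\in S_\eta).
\]
Put $J=I\setminus I_\eta$. Then $K_I=K_\eta K^J$ and $K^J$ fixes $S_\eta$ pointwise, so $K_IS_\eta=K_\eta S_\eta$. The vector $c-c_\eta\in\fa^J$ is fixed by $K_\eta$ and orthogonal to $S_\eta$. It therefore commutes with, and is orthogonal to, every $y\in K_\eta S_\eta$. By \eqref{eq:cocycle}, $b_y(e(c))=b_y(e(c_\eta))$ for such $y$, and \eqref{eq:formula} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}(1)]
Restriction maps the compact closure of $e(\fa)$ in $\hor Z$ continuously onto $\hor\fa$. It is injective by Proposition~\ref{prop:formula} and Lemma~\ref{lem:duality}.
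\end{proof}

This proof applies to both choices of $Z$. We denote the inverse homeomorphism by $\eta\mapsto\xi_\eta$, or by $\eta\mapsto\xi_\eta^Z$.

\subsection{Gluing the chambers}
Let $\cC$ be the closure of $\fc$ in $\hor\fa$. Since $Z=Ke(\fc)$, the map
\begin{equation}\label{eq:quotient}
K\times\cC\longrightarrow\hor Z,\qquad(k,\eta)\longmapsto k\xi_\eta
\end{equation}
is a continuous surjection of compact Hausdorff spaces, and so a quotient map. We now find its fibres. For $\eta\in\cC$ put
\[
J_\eta=\{\alpha\in I_\eta:\alpha(c_\eta)=0\}\cup\{\alpha\in\Delta:\alpha\perp S_\eta\}.
\]

\begin{prop}\label{prop:glue}
Let $\eta,\eta'\in\cC$ and $k\in K$. Then $k\xi_\eta=\xi_{\eta'}$ if and only if $\eta=\eta'$ and $k\in K_{J_\eta}$. Moreover $J_\eta=\{\alpha\in\Delta:s_\alpha\eta=\eta\}$.
\end{prop}

\begin{proof}
Write $I,c,S$ for $I_\eta,c_\eta,S_\eta$, and $I',c',S'$ for the data of $\eta'$. Let $I_0$ and $I_1$ be the two sets in the definition of $J_\eta$. The differences $w\mu-\mu$, for $w\in W_I$ and $\mu\in S$, span $\fa^I$. So $I_1\perp I$, and $K_{J_\eta}=K_{I_0}K^{I_1}$. The group $K_{I_0}$ is the stabilizer of $c$ in $K_I$. The group $K^{I_1}$ fixes $c$ and every point of $K_IS$. By \eqref{eq:formula}, both groups fix $\xi_\eta$.

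Conversely, assume that $k\xi_\eta=\xi_{\eta'}$. Comparing domains gives $kK_IS=K_{I'}S'$. By Lemma~\ref{lem:type}(1), $S\cap\fc$ and $S'\cap\fc$ are then the same convex set $S^+$, and
\begin{equation}\label{eq:orbits}
kK_I\lambda=K_{I'}\lambda\qquad\text{for all }\lambda\in S^+ .
\end{equation}
Fix $\lambda\in\ri S^+$. A simple root which vanishes at $\lambda$ vanishes on $S^+$. As $S=W_IS^+$, no component of $I$ is orthogonal to $\lambda$. Write $\lambda=\lambda_I+\lambda^I$ according to $\fa=\fa_I\oplus\fa^I$. By Section~\ref{sec:structure}, $\lambda^I$ is a combination of the roots in $I$ with all coefficients positive. For $\alpha\in\Delta\setminus I$ we obtain
\[
\alpha(\lambda_I)=\alpha(\lambda)-\alpha(\lambda^I)\ge0,
\]
with equality if and only if $\alpha\perp\lambda$ and $\alpha\perp I$, that is, if and only if $\alpha\in I_1$. Thus $\lambda_I\in\fc$, and its stabilizer in $K$ is $K_IK^{I_1}$.

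The convex hull of $K_I\lambda$ lies in $\lambda_I+\fp^I$ and contains $\lambda_I$, the $W_I$-average of $\lambda$. So $\lambda_I$ is its point closest to the origin. All of this also applies to $I'$. Hence \eqref{eq:orbits} gives $k\lambda_I=\lambda_{I'}$. Both vectors lie in $\fc$, so they are equal. Then $\lambda^I=\lambda^{I'}$, which forces $I=I'$, and we also have $k\in K_IK^{I_1}$. Since $K^{I_1}$ fixes $\xi_\eta$, we may assume that $k\in K_I$.

By \eqref{eq:formula}, the function $y\mapsto b_y(e(kc))-b_y(e(c'))$ is now constant on $K_I\lambda$. Choose $g$ in $G^I$, or in $K^I\ltimes\fp^I$ if $Z=\fp$, which maps $e(kc)$ to $p_0$ and $e(c')$ to a point $e(H)$ with $H\in\fa^I$. As $g$ preserves $K_I\lambda$ under $*$, equation \eqref{eq:cocycle} shows that $b_y(e(H))$ is constant for $y\in K_I\lambda$. In particular $\ip{w\lambda-\lambda}H=0$ for all $w\in W_I$. These differences span $\fa^I$, so $H=0$ and $kc=c'$. Both $c$ and $c'$ are $I$-dominant. Hence $c=c'$ and $k\in K_{I_0}$. Therefore $\xi_{\eta'}=k\xi_\eta=\xi_\eta$, and $\eta'=\eta$.

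Finally, a representative of $s_\alpha$ in $K$ maps $\xi_\eta$ to $\xi_{s_\alpha\eta}$, and it lies in $K_{J_\eta}$ if and only if $\alpha\in J_\eta$.
\end{proof}

\subsection{The tangent space and the dual ball}

\begin{lem}\label{lem:busemann}
For $k\in K$ and $\eta\in\cC$, the point $k\xi_\eta$ is a Busemann point of $Z$ if and only if $\eta$ is a Busemann point of $\fa$.
\end{lem}

\begin{proof}
The image under $ke$ of an almost geodesic converging to $\eta$ is an almost geodesic converging to $k\xi_\eta$. Conversely, let $e(Y_n)$ be an almost geodesic converging to $k\xi_\eta$. By Lemma~\ref{lem:dist}, $(Y_n^+)$ is an almost geodesic in $\fa$. Let $\eta'\in\cC$ be its limit. Since $K$ is compact, $k\xi_\eta\in K\xi_{\eta'}$, and Proposition~\ref{prop:glue} gives $\eta'=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}(2)]
By Proposition~\ref{prop:glue}, the quotient maps \eqref{eq:quotient} for $Z=\fp$ and $Z=X$ have the same fibres. So
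\[
\Exp(k\xi_\eta^\fp)=k\xi_\eta^X
\]
defines a $K$-equivariant homeomorphism. It extends $Y\mapsto\exp(Y)p_0$, and it matches Busemann points by Lemma~\ref{lem:busemann}. By \eqref{eq:formula}, the conjugates of $k\xi^\fp_\eta$ and $k\xi^X_\eta$ have the same domain and differ there by a bounded function. So $\Exp$ matches parts by Lemma~\ref{lem:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Put $m_X=m\circ\Exp^{-1}$, where $m$ is the map of Section~\ref{sec:horo} for $V=\fp$. Theorem~\ref{thm:flat}(2) and Theorem~\ref{thm:normed} give (1) and the equivalence of (b), (c) and (d). By Lemma~\ref{lem:busemann}, (b) holds if and only if all horofunctions of $\fa$ are Busemann points. By Theorem~\ref{thm:normed} for $V=\fa$, this is equivalent to (a).

The first half of (3) follows from Remark~\ref{rem:low}. For the second half, apply Proposition~\ref{prop:cube} to $V=\fa$ and the group generated by $W$ and $-1$, and use Theorem~\ref{thm:flat}(1).
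\end{proof}

\begin{rem}
Condition (d) involves the parts. We do not characterize the non-stable $D$ for which $\hor X$ is a ball merely as a topological space.
\end{rem}

\section{Recognizing classical compactifications}\label{sec:classical}

Two compactifications of a space are \emph{isomorphic} if the identity extends to a homeomorphism between them. For $G$-compactifications of $X$ this is the same as being $G$-equivariantly homeomorphic, because $K$ is its own normalizer.

\begin{prop}\label{prop:iso}
Two invariant Finsler metrics give isomorphic horofunction compactifications of $X$ if and only if they give isomorphic horofunction compactifications of $\fa$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:flat}(1). Conversely, an isomorphism between the compactifications of $\fa$ is $W$-equivariant. So it identifies the two spaces $\cC$ and preserves the sets $J_\eta$. By Proposition~\ref{prop:glue}, the two maps \eqref{eq:quotient} have the same fibres.
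\end{proof}

\subsection{Generalized Satake compactifications}
Let $\pi:G\to\mathrm{PSL}(l,\mathbb C)$ be a faithful representation, not necessarily irreducible, which is compatible with the Cartan involutions. The generalized Satake compactification $\overline X^S_\pi$ is the closure of the image of $gK\mapsto[\pi(g)\pi(g)^*]$ in the projective space of Hermitian matrices \cite{GKW}. Let $D_\pi\subset\fa$ be the convex hull of the restricted weights of $\pi$.

\begin{thrm}[{\cite[Theorem 1.1]{HSWW}}]\label{thm:hsww}
The compactification $\overline X^S_\pi$ is isomorphic to the horofunction compactification for the metric with dual ball $D_\pi$.
\end{thrm}

When both balls are polytopes, the following lemma is essentially contained in \cite{JS,CKS}.

\begin{lem}\label{lem:fan}
Let $D$ and $D'$ be the dual balls of two norms on $\fa$, and let $D'$ be a polytope. The two horofunction compactifications of $\fa$ are isomorphic if and only if $D$ is a polytope with the same normal fan as $D'$.
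\end{lem}

\begin{proof}
For any norm, the ray $tH$ converges to $h_{F,0}$, where $F$ is the face on which $\ip\cdot H$ is maximal. So two rays have the same limit exactly when they expose the same face. If the compactifications are isomorphic, $D$ therefore has finitely many exposed points. It is then a polytope, and the normal fans agree.

Conversely, let $D$ be a polytope and $(H_n)$ a sequence. Among the cones of the normal fan which are at bounded distance from some subsequence, choose a minimal one $C$. After passing to a subsequence, $H_n=w_n+z_n$, where $z_n\to z$ and $w_n\in C$ moves infinitely far from each proper face of $C$. Let $F$ be the face of $D$ dual to $C$. For a vertex $v\notin F$, the function $\|\cdot\|-\ip v\cdot$ is linear and non-negative on $C$ and vanishes only on a proper face of $C$. It thus tends to infinity along $(w_n)$, and so $H_n\to h_{F,z}$. This limit determines, and is determined by, the cone $C$ and the class of $z$ modulo the span of $C$. Hence whether a sequence converges depends only on the fan.
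\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(1)]
The restricted weights of $\pi$ lie in $\QQ\Sigma$, so the edges of $D_\pi$ are parallel to vectors of the root lattice. If $\hor X$ is isomorphic to $\overline X^S_\pi$, then by Theorem~\ref{thm:hsww}, Proposition~\ref{prop:iso} and Lemma~\ref{lem:fan}, $D$ is a polytope with the same normal fan as $D_\pi$. It therefore has the same edge directions.

Conversely, let $D$ be a polytope with such edges. Consider the $W$-equivariant maps $v\mapsto v'$ from its vertex set to $\fa$ such that $v_1'-v_2'\in\RR(v_1-v_2)$ for every edge $[v_1,v_2]$. They form a vector space defined by rational equations, so there is one with values in $\QQ\Sigma$ that is close to the inclusion. The function equal to $\ip{v'}\cdot$ on the normal cone of each vertex $v$ is well defined, and strictly convex across every wall of the fan. It is thus the support function of a $W$-invariant polytope $D'$ with vertices in $\QQ\Sigma$ and the same normal fan as $D$.

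Replace $D'$ by a suitable integer multiple. By the Cartan--Helgason theorem, each dominant vertex of $D'$ is then the highest restricted weight of an irreducible representation of $G$. The direct sum $\pi$ of these representations has $D_\pi=D'$. Since $D'$ has interior points, $\pi$ is non-trivial on each simple factor. Since $G$ has trivial centre, $\pi$ is faithful as a projective representation. By Lemma~\ref{lem:fan}, Proposition~\ref{prop:iso} and Theorem~\ref{thm:hsww}, $\hor X$ is isomorphic to $\overline X^S_\pi$.
\end{proof}

\subsection{The Karpelevi\v c compactification}
Call a sequence $(H_n)$ in $\fc$ \emph{fundamental} if it has a type $(I,c)$ and each ratio $\alpha(H_n)/\beta(H_n)$, for $\alpha,\beta\in\Delta\setminus I$, converges in $[0,\infty]$. The Karpelevi\v c compactification \cite{Kar} is the metrizable compactification of $X$ with the following two properties, see \cite[Chapter~V]{GJT}.
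\begin{itemize}
\item If $(H_n)$ is fundamental and $k_n\to k$ in $K$, then $k_n\exp(H_n)p_0$ converges.
\item Two such sequences have the same limit if and only if they have the same type $(I,c)$ and the same limit ratios, and $k^{-1}k'$ lies in the stabilizer of $c$ in $K_I$. Here $k$ and $k'$ are the two limits in $K$.
\end{itemize}
Every sequence in $X$ has a subsequence of this form, so these properties determine the compactification.

\begin{proof}[Proof of Theorem~\ref{thm:classical}(2)]
For a pair $p=\{\alpha,\beta\}$ of distinct simple roots, let $Q_p=\{s\alpha+t\beta:s^2+t^2\le1\}$. Its support function is $\sigma_p(H)=\sqrt{\alpha(H)^2+\beta(H)^2}$. Let $Q=\sum_pQ_p$, and take any $\nu$ with $\nu+Q\subset\fa^+$. The support function of $D=\conv W(\nu+Q)$ is $\ip\nu{H^+}+\sum_p\sigma_p(H^+)$, and $0$ is an interior point of $D$. So the formula in the theorem defines a $W$-invariant norm.

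\emph{Fundamental sequences converge.} Let $(H_n)$ be fundamental of type $(I,c)$, and let $x\in\fa$. For large $n$, all roots in $\Sigma^+\setminus\Sigma^I$ are positive on $H_n-x$. By \eqref{eq:star}, $(H_n-x)^+-H_n$ therefore converges to $x^\sharp-c$, where $x^\sharp$ is the $I$-dominant $W_I$-conjugate of $c-x$. For $p=\{\alpha,\beta\}\not\subset I$ we have $\sigma_p(H_n)\to\infty$, and the limit
\[
q_p=\lim_{n\to\infty}\frac{\alpha(H_n)\alpha+\beta(H_n)\beta}{\sigma_p(H_n)}\in Q_p
\]
exists. If $\beta\in I$, then $q_p=\alpha$. If $p\subset\Delta\setminus I$, then knowing $q_p$ is the same as knowing the limit ratio of $\alpha$ and $\beta$. With $q=\sum_{p\not\subset I}q_p$, we find that $H_n$ converges to
\[
\eta(x)=\ip{\nu+q}{x^\sharp-c}+\sum_{p\subset I}\big(\sigma_p(x^\sharp)-\sigma_p(c)\big).
\]
This function depends only on the type and the limit ratios.

\emph{The limit determines the type.} Choose $\lambda_n\in\nu+Q$ with $\ip{\lambda_n}{H_n}=\|H_n\|$. By (W1), any limit point of $(\lambda_n)$ lies in $S_\eta$. So $S_\eta$ meets $\fa^+$, and no root is orthogonal to $S_\eta$. By Lemma~\ref{lem:type}, $(I,c)=(I_\eta,c_\eta)$. We also see that $K_{J_\eta}$ is the stabilizer of $c$ in $K_I$.

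\emph{The limit determines the ratios.} On $\fa_I$ we have $\eta=-\ip{\nu+q}\cdot$, so $\eta$ determines $q$ modulo $\fa^I$. As $q$ lies in the span of $\Delta\setminus I$, it determines $q$. If a second fundamental sequence has limit $\eta$, its vectors $\tilde q_p$ thus satisfy
\begin{equation}\label{eq:sum}
\sum_{p\subset\Delta\setminus I}(q_p-\tilde q_p)=0 .
\end{equation}
Partition $\Delta\setminus I$ into classes $\Delta_1,\dots,\Delta_l$ of roots with comparable growth along $(H_n)$, in decreasing order of growth. Pick $\alpha_j\in\Delta_j$. Define $v_j\in\fa$ by $\alpha(v_j)=\lim\alpha(H_n)/\alpha_j(H_n)$ for $\alpha\in\Delta_j$, and $\alpha(v_j)=0$ for the other simple roots.

Suppose inductively that $q_p=\tilde q_p$ whenever $p$ meets $\Delta_1\cup\dots\cup\Delta_{j-1}$, and consider one of the remaining pairs $p\subset\Delta\setminus I$. If $p$ misses $\Delta_j$, then $Q_p\perp v_j$. If $p$ meets $\Delta_j$, then $q_p$ is the unique maximizer of $\ip\cdot{v_j}$ on $Q_p$. Pairing \eqref{eq:sum} with $v_j$ now gives $q_p=\tilde q_p$ for all $p$ meeting $\Delta_j$. By induction, all limit ratios agree.

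By Theorem~\ref{thm:flat}(1), $k_n\exp(H_n)p_0$ converges to $k\xi_\eta$. By Proposition~\ref{prop:glue} and the last two steps, these limits coincide exactly when they do in the Karpelevi\v c compactification.
\end{proof}

\end{document}
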